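# Canonical genus and the Whitehead doubles of semi-adequate knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a nontrivial knot $K$ has a semi-adequate diagram with $c$ crossings, whose state graph has $b$ blocks. We prove that every Whitehead double of $K$ has canonical genus at least $c-b+1$. This extends Carmi's theorem on prime alternating knots to all semi-adequate knots. The bound is exact for every alternating knot, and is within one of the true value for every Montesinos knot.

## §0 Introduction

Seifert's algorithm turns a knot diagram with $c$ crossings and $s$ Seifert circles into a spanning surface of genus $(c-s+1)/2$. The least genus obtained in this way, over all diagrams of a knot $K$, is its *canonical genus* $g_c(K)$. The main lower bound for it is Morton's inequality [Mo]. This says that the $z$-degree $M(L)$ of the HOMFLY polynomial $P_L(v,z)$ is at most $c-s+1$ for every diagram of a link $L$. In particular $M(K)\le 2g_c(K)$.

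A Whitehead double $W(K)$ of a nontrivial knot always satisfies $g_c(W(K))\le c(K)$, where $c(K)$ is the crossing number (see [BJ, §1]). Tripp [Tr] proved equality for the $(2,n)$ torus knots and conjectured it in general. Equality was then obtained for 2-bridge knots by Nakamura [Na], for algebraic alternating knots by Gruber [Gr], and for alternating pretzel knots by Brittenham and Jensen [BJ]. Jang and Lee [JL1], [JL2] added further families, and showed that equality fails for connected sums of $(2,n)$ torus knots. Recently Carmi [Ca] proved it for all prime alternating knots, by computing the coefficient of $P$ at Morton's bound. For the double of a non-alternating diagram that coefficient vanishes, and one has to look further down.

In this paper we pass from alternating knots to semi-adequate ones. Give every crossing of a diagram $D$ its $A$-smoothing. The *state graph* $G_A$ has a vertex for each resulting circle and an edge for each crossing, and $G_B$ is defined likewise. The diagram is *semi-adequate* if one of these two graphs has no loops. Alternating knots, positive knots and Montesinos knots all have such diagrams. A *block* of a loopless graph is a maximal 2-connected subgraph or a bridge.

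**Theorem 1.** *Let $D$ be a diagram, with $c$ crossings, of a nontrivial knot $K$. Suppose that $G_A$ or $G_B$ has no loops, and has $b$ blocks. Then every Whitehead double of $K$, with any twisting and either clasp, satisfies $M(W(K))\ge 2(c-b+1)$. Consequently*
$$c-b+1\le g_c(W(K))\le c(K).$$
*In particular, $g_c(W(K))\ge \frac12c(K)+1$ for every nontrivial semi-adequate knot.*

A reduced alternating diagram of a prime knot has $b=1$, so Theorem 1 contains the main theorems of [BJ] and [Ca]. The lower bound comes from a formula for a whole side of the Newton polygon of the flat double $\widetilde D$ of an arbitrary connected diagram. We write $T_G$ for the Tutte polynomial of $G$.

**Proposition 2.** *Let $D$ be a connected link diagram with $c\ge1$ crossings, and write*
$$\frac{v^{-1}-v}{z}\,P_{\widetilde D}(v,z)=\sum h_{ij}\,v^{-i}z^j .$$
*Then $h_{ij}=0$ for $i+j>2c$, and*
$$\sum_{i+j=2c}h_{ij}\,t^i=(t^2-1)\,T_{G_A}(t^2,0).$$

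The model for this is Thistlethwaite's formula [Th] for the outermost terms of the Kauffman polynomial. Combined with Rudolph's congruence [Ru], as in [Gr], his formula gives Proposition 2 modulo 2. That suffices for Theorem 1 only when every block has odd beta invariant, as happens for Montesinos knots. The work here is to prove the identity over $\mathbb Z$.

We also construct diagrams which show how close the lower bound is.

**Theorem 3.** (a) *If $K$ is an alternating knot with $k\ge 1$ prime factors, then $g_c(W(K))=c(K)-k+1$.*

(b) *Let $K$ be a non-alternating Montesinos knot, written as the closure of a sum of rational tangles $r_1,\dots,r_n$, with $n\ge3$ and $0<|r_i|<1$. Let $q\ge1$ be the number of positive $r_i$ or the number of negative $r_i$, whichever is smaller. Then*
$$M(W(K))=2(c(K)-q),\qquad c(K)-q\le g_c(W(K))\le c(K)-q+1 .$$

Part (b) applies to the pretzel knots $P(k_1,\dots,k_n)$ with all $|k_i|\ge2$ and mixed signs. For these, [BJ, §3] showed that $M(W(K))<2\sum|k_i|$. It also shows that $c(K)-g_c(W(K))$ is unbounded on prime knots.

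## §1 Notations and preliminaries

Diagrams lie in $S^2$. The *flat double* $\widetilde D$ is obtained by thickening the strands of $D$ to bands lying in the projection sphere and taking their boundary, oriented counterclockwise around the bands. It has writhe $0$. For a knot $K$, let $D(K,n)$ be the oriented boundary of an annulus with core $K$, twisted so that its two components have linking number $n$. The Whitehead doubles of $K$ are obtained by inserting a clasp into these links.

We use the skein relation $v^{-1}P_+-vP_-=zP_0$. Put $a=v^{-1}$ and $\delta=(a-a^{-1})/z$. For an oriented diagram $E$ of writhe $w$, set $H(E)=a^w\delta P_E$. Then:

- $H(E_+)-H(E_-)=zH(E_0)$;
- a curl of sign $\pm$ contributes a factor $a^{\pm1}$;
- a separate circle contributes a factor $\delta$, and $H$ is multiplicative on split diagrams.

The skein relation, applied in the twisting and at the clasp, gives
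$$\delta P_{D(K,n)}-1=v^2(\delta P_{D(K,n-1)}-1),\qquad P_{W(K)}=v^{\pm2}\pm v^{\pm1}zP_{D(K,n)}. \tag{1}$$
Hence, if $D$ is a diagram of $K$ and $\deg_zH(\widetilde D)>0$, every Whitehead double satisfies
$$M(W(K))=\deg_zH(\widetilde D)+2. \tag{2}$$

Let $G$ be a bipartite graph in $S^2$, with black vertex set $B$ and white vertex set $W$. Multiple edges and isolated white vertices are allowed. A choice of signs on the edges determines a link diagram. Its Seifert circles run counterclockwise around the black vertices and clockwise around the white ones, and each edge is a crossing of the given sign. We write $H(G)$ for its polynomial. Smoothing a crossing deletes the edge. A crossing is positive when the strand arriving at the black vertex is the lower one. Put
$$d(G)=\sum_{u\in B}(\deg u-2).$$

If $D$ is connected and has $c$ crossings, then $\widetilde D$ comes from such a graph (compare [Ca, §3]). The black vertices are the crossings of $D$, the white vertices are its $c+2$ regions, and the edges are the corners. At each crossing the two corners merged by the $A$-smoothing are negative, and the other two are positive. Here $d(G)=2c$.

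The *total degree* of $a^iz^j$ is $i+j$. Thus $\delta$ has total degree $0$.

**Lemma 4.** *If every black vertex of $G$ meets a negative edge, then $H(G)$ has total degree at most $d(G)$.*

*Proof.* Call such a choice of signs admissible, and induct on the number of edges. Suppose that the black end of an edge $e$ meets a negative edge other than $e$. Changing the sign of $e$ then changes $H$ by $\pm zH(G-e)$, which has total degree at most $d(G)$ by induction. Every admissible choice is related to the all-negative one by such changes, so it is enough to check a single admissible choice.

Put base points on the white circles and make the diagram descending. Then make the curls at black vertices of degree one negative. The result is an unlink, so $H=a^w\delta^m$ for some $m$.

Around a black vertex of degree $d\ge2$ there are $d$ arcs at distinct heights. Each crosses the next, and the sign of the crossing records which of the two is higher. The heights cannot be monotone all the way around, so both signs occur. The choice is therefore admissible, and $w\le d(G)$. ∎

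We need one result on triple diagrams. These are systems of oriented curves which meet only in triple points and orient each complementary region coherently. D. Thurston [Tu, Theorem 6] proved that a triple diagram in a disk can be reduced to one with the fewest triple points for its pairing of endpoints, using three operations: $2\leftrightarrow2$ moves, removal of an empty monogon, and removal of an empty loop.

Suppose that $G$ is connected and all its black vertices are trivalent. Shrinking each black circle, with its three crossings, to a point gives a triple diagram. Its regions are the white vertices and the faces of $G$. The $2\leftrightarrow2$ moves become the following.

**(I)** If a white vertex of degree two joins two distinct black vertices, merge them into one 4-valent black vertex, and split this the other way.

**(II)** Let $1,2,3,4$ be arcs of white circles, in counterclockwise order around a disk. Replace two black vertices joined to $123$ and $134$ by two joined to $124$ and $234$.

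Cut one arc open and apply Thurston's theorem. The $2\leftrightarrow2$ moves preserve connectedness, so the first move of another kind removes a monogon. This gives:

$(*)$ *A connected graph with $B\neq\emptyset$ and all black vertices trivalent can be changed, by moves (I) and (II), into one with a bigon face or a white vertex of degree one.*

## §2 Proof of the main result

We first express the top-degree part of $H$ in terms of linear algebra. Let $G$ be an unsigned graph as in §1, with all black vertices of degree at least two. Replace each black vertex, of degree $d$, by the formal combination
$$Y=(-1)^d\,(\text{the vertex with all its edges negative})+z^{d-1}a^{-1}\,(\text{the vertex deleted}).$$
Expanding and applying $H$ gives a polynomial $Y(G)$. By Lemma 4 it has total degree at most $d(G)$. Let $\langle G\rangle$ be its part of total degree $d(G)$, evaluated at $a=t$, $z=1$.

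For each black vertex $u$, choose a vector $\xi_u\in\mathbb R^W$ in the span of the differences $w-w'$ of the neighbors of $u$. We choose these vectors generically and independently, and put
$$n(G)=|B|-\dim\operatorname{span}\{\xi_u\}.$$
This is the nullity of the hypergraphic matroid of $G$ [Lo]. When all black vertices have degree two, the next result amounts to a specialization of Jaeger's theorem [Ja].

**Proposition 5.** $\langle G\rangle=t^{|W|-|B|+2n(G)}$.

*Proof.* Both sides are multiplicative over components, and both equal $t$ for an isolated white vertex. We show that five local operations change neither side. We write $\equiv$ for equality up to terms which, by Lemma 4, contribute only in total degree less than $d(G)$.

(a) *Contracting a black vertex $u$ of degree two.* By the skein relation, $Y$ at $u$ equals the vertex with one positive and one negative edge. These two crossings cancel, leaving an untwisted band between white disks.

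If the two disks are distinct, they merge. On the right side we pass to the quotient by $\xi_u$, which changes neither $|W|-|B|$ nor $n$.

If the two disks coincide, the diagram splits into two parts, each with a copy of that white vertex. Then $|W|-|B|$ rises by two. Also $n$ drops by one, since $\xi_u=0$ and the ranks of the two parts add.

(b) *Deleting one edge of a bigon face at a trivalent black vertex.* For two adjacent parallel crossings we have $\sigma^{-2}=1-z\sigma^{-1}$. So the trivalent $Y$ equals $z$ times the bivalent $Y$, minus $a^{-1}$ times the deleted vertex. The last term has lower degree. The right side is unchanged.

(c) *Deleting a white vertex $w$ of degree one together with its trivalent neighbor $u$.* In the first term of $Y$ there is a negative curl at $w$, so that term has lower degree. The second term contributes $z^2a^{-1}\delta\equiv z$. On the right side, $\xi_u$ is the only vector involving $w$, so $n$ is unchanged.

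(d) *Merging distinct black vertices $u,u'$, of degrees $d,d'\geq 2$, across a white vertex $w$ of degree two.* Expand $Y$ at both vertices.

- When both are present, the two negative edges at $w$ give the merged vertex, minus $za^{-1}$ times the graph without $w$. The latter has lower degree.
- When just one is present, there is a negative curl at $w$, and the term has lower degree.
- When both are deleted, we get $z^{d+d'-2}a^{-2}\delta\equiv z^{d+d'-3}a^{-1}$.

What remains is $Y$ at the merged vertex. On the right side, eliminating $w$ between $\xi_u$ and $\xi_{u'}$ produces a generic vector for the merged vertex, so $n$ is unchanged.

(e) *Move (II).* Write $Y_J$ for $Y$ at a black vertex joined to the arcs in $J$. Write $(i|jk)$ for a black vertex with a positive edge to $i$ and negative edges to $j,k$. The skein relation gives $(i|jk)=zY_{jk}-Y_{ijk}$.

Let $s_i$ be the strand entering the disk along arc $i$. Before the move:

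- $s_1$ passes the vertex $134$, from $1$ to $3$;
- $s_3$ passes the vertex $123$, from $3$ to $1$;
- $s_2$ passes $123$ from $2$ to $3$, and then $134$ from $3$ to $4$;
- $s_4$ passes $134$ from $4$ to $1$, and then $123$ from $1$ to $2$.

The picture after the move is obtained by adding $1$ to every label, modulo $4$. In both pictures $s_i$ leaves along arc $i+2$ and does not cross itself.

Place $s_i$ below $s_j$ whenever $i<j$. The two tangles are then isotopic, and reading off the signs gives $(2|13)(1|34)$ and $(1|24)(2|34)$. Their writhes agree, so
$$(zY_{13}-Y_{123})(zY_{34}-Y_{134})=(zY_{24}-Y_{124})(zY_{34}-Y_{234}).$$
By (a) and (b), $Y_{13}Y_{134}\equiv zY_{13}Y_{34}$ and $Y_{24}Y_{234}\equiv zY_{24}Y_{34}$. By (a), $Y_{123}Y_{34}=Y_{124}Y_{34}$. Therefore $Y_{123}Y_{134}\equiv Y_{124}Y_{234}$.

On the right side, either pair of vectors spans the image in $\mathbb R^W$ of a generic plane in the three-dimensional space of differences of $1,2,3,4$. So $n$ is unchanged.

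Now induct on $d(G)$, and for fixed $d(G)$ on the number of black vertices of degree two. Such vertices are removed by (a). If there are none, treat each component separately, and use (d) in reverse to make its black vertices trivalent. By (d) and (e) we may apply moves (I) and (II). By $(*)$ we reach a graph to which (b) or (c) applies, and these lower $d(G)$. ∎

We now apply this to a flat double. At a crossing of $D$, label the corners $1,2,3,4$ cyclically, with $2$ and $4$ negative. Expanding the two positive edges by the skein relation shows that the doubled crossing equals
$$z^2Y_{24}-zY_{124}-zY_{234}+Y_{1234},$$
since the terms with the vertex deleted cancel.

For a set $S$ of positive corners of $D$, let $G_S$ be the graph whose edges are $S$ and all the negative corners. Put $x=t^2$. By Proposition 5, $H(\widetilde D)$ has total degree at most $2c$. Its part of total degree $2c$, evaluated at $a=t$, $z=1$, is $xF(D)$, where
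$$F(D)=\sum_S(-1)^{|S|}x^{n(G_S)} .$$

Fix a crossing $u_0$. From now on let $S$ range over sets of positive corners at the other crossings. The *support* of a crossing $u\ne u_0$ is the set of regions at its negative corners and at its corners in $S$.

Let $U(S)$ be the span of the $\xi_u$ with $u\neq u_0$, and put $n(S)=c-1-\dim U(S)$. Write $w\sim w'$ if $w-w'\in U(S)$. This defines a partition $\Pi(S)$ of the regions. For each partition $\Pi$ put
$$\mu(\Pi)=\sum_{\Pi(S)=\Pi}(-1)^{|S|}x^{n(S)} .$$

For a set $J$ of corners at $u_0$, put $f(J)=\sum_\Pi\mu(\Pi)x^{\epsilon}$, where $\epsilon=1$ if the regions at $J$ lie in one class of $\Pi$, and $\epsilon=0$ otherwise. A generic vector for $J$ lies in $U(S)$ exactly when $\epsilon=1$. Hence
$$F(D)=f(24)-f(124)-f(234)+f(1234). \tag{3}$$

Give all crossings other than $u_0$ their $A$-smoothing. Outside a small disk around $u_0$ we see some circles, and two disjoint arcs pairing the four ends at $u_0$. We say that an arc *surrounds* corner $i$ if it joins the two ends adjacent to that corner.

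**Lemma 6.** *Suppose that $\mu(\Pi)\ne0$ and that one of the two arcs surrounds corner $i$. If corner $i$ is equivalent under $\Pi$ to another corner at $u_0$, then it is equivalent to both adjacent corners.*

*Proof.* We begin with two observations.

First, if $\Pi(S)=\Pi$, then the differences within a class $Q$ are spanned by those $\xi_u$ whose support lies in $Q$. To see this, write such a difference as $w-w'=\sum\kappa_u\xi_u$, with the $\xi_u$ independent and all $\kappa_u\neq0$. Each $\xi_u$ in the sum lies in the span of $w-w'$ and the remaining terms. Since $\xi_u$ is generic, that span contains every difference within the support of $u$. So this support lies in a single class. Projecting onto the coordinates in $Q$ proves the claim. In particular, any two regions of $Q$ are joined by a chain of supports contained in $Q$.

Second, if a class $Q$ contains a positive corner $p$ and a negative corner of a crossing $u\ne u_0$, then it contains the other negative corner of $u$. Suppose not, and let $U_0$ be the span of all differences within classes of $\Pi$. If $\Pi(S)=\Pi$, then the support of $u$ lies in no class. By the first observation, $U_0$ therefore lies in the span of the vectors other than $\xi_u$. Modulo $U_0$, the space from which $\xi_u$ is chosen is the same whether or not $p\in S$. So adding or removing $p$ preserves both $\Pi(S)$ and $n(S)$. This is a sign-reversing involution on the terms of $\mu(\Pi)$, contradicting $\mu(\Pi)\ne0$.

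Now let $Q$ be the class of corner $i$, and let $C$ be the arc surrounding it. Call an edge of $D$ a *$Q$-edge* if the regions on both its sides lie in $Q$. By the second observation, the two edges bounding a positive corner of a crossing $u\neq u_0$ are both $Q$-edges, or neither is. The $A$-smoothing joins exactly these two edges. So either every edge along $C$ is a $Q$-edge, or none is.

Suppose that another corner $j$ at $u_0$ lies in $Q$, and choose $S$ with $\Pi(S)=\Pi$. The first observation gives a path from corner $i$ to corner $j$, outside the small disk, which changes region only near crossings with support in $Q$. Near such a crossing, the path can pass between the negative corners without meeting a smoothing arc. It enters or leaves a positive corner only across an arc made of $Q$-edges.

Since $C$ separates corner $i$ from corner $j$, the path meets $C$. So $C$ consists of $Q$-edges. Its first and last edges lie between corner $i$ and the two adjacent corners, which proves the lemma. ∎

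*Proof of Proposition 2.* It remains to show that $xF(D)=(x-1)T_{G_A}(x,0)$. We induct on $c$.

Suppose first that some crossing $u_0$ is a loop of $G_A$. Then the two arcs surround corners $2$ and $4$. By Lemma 6, whenever $\mu(\Pi)\neq0$ and $2\sim4$, all four corners are equivalent. The four values of $f$ in (3) are therefore equal, and $F(D)=0$. Also $T_{G_A}(x,0)=0$.

Suppose next that $u_0$ is neither a loop nor a bridge of $G_A$. The two arcs now surround corners $1$ and $3$. Lemma 6 gives
$$f(124)=f(12),\qquad f(234)=f(34),\qquad f(1234)=f(13).$$
Let $D_A$ and $D_B$ be the two smoothings of $D$ at $u_0$. Their $A$-state graphs are $G_A-u_0$ and $G_A/u_0$. Both are connected, so $u_0$ is not nugatory. Thus $D_A$ merges the distinct regions at corners $2,4$, and $D_B$ merges the distinct regions at corners $1,3$. It follows that $f(24)=F(D_A)$ and $f(13)=F(D_B)$.

The edge of $D$ between corners $1$ and $2$ ends at a crossing $u\neq u_0$. There the same two regions occupy a positive corner $p$ and a negative corner. Once these regions are identified, adding or removing $p$ has no effect on the nullity. Hence $f(12)=0$, and likewise $f(34)=0$. So (3) becomes
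$$F(D)=F(D_A)+F(D_B),$$
which is the deletion–contraction relation for $T_{G_A}$.

In the remaining case $G_A$ is a tree. A leaf of the tree is a positive curl, so $D$ is obtained from a round circle by adding $c$ positive curls. By (1), $H(\widetilde D)=a^{2c}(\delta^2-1)+1$. Its top part is $x^c(x-1)$, as required. ∎

*Proof of Theorem 1.* Taking the mirror image if necessary, assume that $G_A$ has no loops. It is not a tree, since $K$ is nontrivial. Hence $b<c$.

The Tutte polynomial is multiplicative over blocks. For a loopless block, the lowest term of $T(x,0)$ is $\beta x$, where Crapo's invariant $\beta$ is a positive integer [Cr]. By Proposition 2, the coefficient of $a^{2b}z^{2c-2b}$ in $H(\widetilde D)$ is therefore $-\prod\beta\ne0$. Now (2) gives $M(W(K))\ge2(c-b+1)$, and Morton's inequality gives the lower bound on $g_c(W(K))$. The upper bound was recalled in §0.

Finally, let $e$ be the number of edges of $G_A$ which are not bridges. The bridges are nugatory crossings, so $c(K)\le e$. Every block other than a bridge has at least two edges, so $c-b\ge e/2\ge c(K)/2$. ∎

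## §3 The lower bound is within one of the canonical genus for Montesinos knots

Call a disk $\Delta$ in the projection sphere *bridged* if it contains a smaller concentric disk $\Delta_0$ with the following property. The part of $D$ in $\Delta\setminus\Delta_0$ consists of $2h\ge2$ radial arcs and one further arc $\gamma$ with both ends on $\partial\Delta_0$. The arc $\gamma$ crosses $h$ consecutive radial arcs once each, passing over all of them or under all of them.

**Proposition 7.** *Suppose that a diagram $D$ of a knot $K$ has $c$ crossings and contains $k\geq1$ disjoint bridged disks. Then each $D(K,n)$ has a diagram in which the number of crossings exceeds the number of Seifert circles by $2c-2k$. Moreover $g_c(W(K))\le c-k+1$.*

The construction reroutes an overpass, a familiar way of lowering the genus of a diagram (see [DST]). For sums of $(2,n)$ torus knots the resulting bound is due to Jang and Lee [JL2].

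*Proof.* Thicken $D$ to a band. Inside the bridged disks, orient the boundary as in the flat double. At every other crossing, orient one band as in the flat double and the other band oppositely. Insert a half-twist on each edge of $D$ where these orientations disagree. The band is then an annulus, and its oriented boundary is some $D(K,n)$.

In a bridged disk there are two copies of $\gamma$. Keep the inner one. Replace the outer one by an arc with the same ends which runs the other way around $\Delta_0$, across the other $h$ radial bands. Let it pass over these bands if $\gamma$ is an overpass, and under them otherwise. This does not change the link. The two copies of $\gamma$ now encircle $\Delta_0$, and both run clockwise.

Let $\Delta_0$ contain $m$ crossings of $D$, so that $\Delta$ contains $c_\Delta=m+h$. The new diagram has $4c_\Delta$ crossings in $\Delta$. By Euler's formula, $D$ cuts $\Delta_0$ into $m+h+2$ regions. Seifert's algorithm in $\Delta$ produces:

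- one circle for each of these regions;
- one circle for each of the $m$ crossings;
- a *cap* at each of the $2h$ radial bands, that is, an arc joining its two outer ends.

At a crossing of $D$ outside the bridged disks, the four crossings of the double smooth to four caps and no circles.

The caps join in pairs along the edges of $D$ to form circles, so each counts as half a circle. A half-twist on one of these edges adds one crossing and one circle. Hence a bridged disk contributes
$$4c_\Delta-(2m+h+2)-h=2c_\Delta-2$$
to the excess of crossings over circles, and each remaining crossing contributes $2$. The total is $2c-2k$.

Adding full twists on an edge leaves this number unchanged, and yields every $D(K,n)$. A clasp adds two crossings and one circle. So each $W(K)$ has a diagram of genus $c-k+1$. ∎

*Proof of Theorem 3(a).* The prime factors of $K$ are alternating [Me]. Arrange reduced alternating diagrams of them in a ring. The resulting diagram is adequate, so it has $c(K)$ crossings [Th]. Its graph $G_A$ consists of $k$ loopless 2-connected checkerboard graphs glued at one vertex, so $b=k$. Each factor lies in a bridged disk with $h=1$: take for $\gamma$ the strand crossed first on entering that factor. Theorem 1 and Proposition 7 now give the same value. ∎

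*Proof of Theorem 3(b).* After taking a mirror image, assume that $q$ of the $r_i$ are negative and $p=n-q\ge q$ are positive. Then $p\ge2$.

If $r_i>0>r_j$, replacing $r_i,r_j$ by $r_i-1,r_j+1$ preserves the knot and exchanges the two signs. So we may assume that the negative tangles are $r_2,r_4,\dots,r_{2q}$.

Draw each tangle in its standard alternating form, with its two upper ends meeting at a crossing. Each tangle has at least two crossings. This is a reduced Montesinos diagram $D$, and by Lickorish and Thistlethwaite [LT] such a diagram has $c=c(K)$ crossings.

In one of the all-$A$ and all-$B$ states, each positive tangle has state arcs along its west and east sides, and each negative tangle has state arcs along its north and south sides. Each tangle contributes a series-parallel network whose terminals are these two arcs.

The $p\geq2$ positive networks are joined in a cycle, and form one loopless block. The two terminals of a negative network lie on the same state circle. That network consists of an edge, the top crossing, in series with a nonempty network, so it too forms one loopless block. Thus $b=q+1$. Theorem 1 gives
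$$M(W(K))\ge2(c-q),\qquad g_c(W(K))\ge c-q.$$

The tangles $r_{2i-1}$ and $r_{2i}$ have opposite signs, so the two edges joining them are non-alternating. The upper edge extends to an arc $\gamma$ which passes over both top crossings, or under both. At those crossings $\gamma$ meets the northwest and northeast outgoing strands of the pair. So each of the $q$ pairs lies in a bridged disk with $h=2$. Proposition 7 gives $g_c(W(K))\le c-q+1$.

For the upper bound on $M(W(K))$ we use a result of Kato [Ka, Theorems 1.1 and 1.2]: if the Seifert graph of a diagram contains a cycle whose edges alternate in sign, then Morton's inequality is strict for that diagram.

Consider the diagram of $D(K,n)$ from Proposition 7. The lower edge joining $r_1$ to $r_2$ lies in $\Delta_0$ and is non-alternating. The Seifert circles of its two end crossings and of the two regions beside it therefore form an alternating 4-cycle. So $M(D(K,n))<2c-2q+1$. This degree is odd, as the link has two components, and hence is at most $2c-2q-1$. By (1), $M(W(K))\le2(c-q)$. ∎

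## §4 Further considerations

We have not determined $g_c(W(K))$ exactly for any prime non-alternating knot. For Montesinos knots two values remain, and Theorem 3(b) shows that Morton's inequality cannot exclude the smaller one. In particular, for the knots $8_{19}$ and $8_{20}$ discussed in [BJ], the value is $7$ or $8$, and we do not know which.

The gap has a visible source. The flat double has $2c-2$ more crossings than Seifert circles. The reorientation in Proposition 7 raises this to $2c$ before each bridged disk lowers it by two, and we have found no way to avoid that initial loss.

**Question.** *Is $g_c(W(K))=c(K)-q+1$ for every non-alternating Montesinos knot?*

A positive answer would require a lower bound for canonical genus stronger than both the Seifert genus and Morton's inequality. The case $q=1$ would then give non-alternating knots for which Tripp's equality holds.

Proposition 2 holds for every connected diagram, but its right side vanishes when $G_A$ has a loop. For knots which are not semi-adequate, one would have to compute terms of $H(\widetilde D)$ of total degree less than $2c$.

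## References

[BJ] M. Brittenham and J. Jensen, *Canonical genus and the Whitehead doubles of pretzel knots*, arXiv:math/0608765.

[Ca] A. Carmi, *The canonical genus of Whitehead doubles of prime alternating knots*, arXiv:2612.18069.

[Cr] H. Crapo, *A higher invariant for matroids*, J. Combin. Theory 2 (1967).

[DST] K. Daikoku, K. Sakai and M. Takase, *On a move reducing the genus of a knot diagram*, Indiana Univ. Math. J. 61 (2012).

[Gr] H. Gruber, *On knot polynomials of annular surfaces and their boundary links*, arXiv:math/0406106.

[Ja] F. Jaeger, *Tutte polynomials and link polynomials*, Proc. Amer. Math. Soc. 103 (1988).

[JL1] H. J. Jang and S. Y. Lee, *The canonical genus for Whitehead doubles of a family of alternating knots*, arXiv:1106.1259.

[JL2] H. J. Jang and S. Y. Lee, *Crossing number of an alternating knot and canonical genus of its Whitehead double*, arXiv:1409.0594.

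[Ka] K. Kato, *Interior polynomial for signed bipartite graphs and the HOMFLY polynomial*, arXiv:1705.05063.

[LT] W. B. R. Lickorish and M. Thistlethwaite, *Some links with non-trivial polynomials and their crossing-numbers*, Comment. Math. Helv. 63 (1988).

[Lo] M. Lorea, *Hypergraphes et matroïdes*, Cahiers Centre Études Rech. Opér. 17 (1975).

[Me] W. Menasco, *Closed incompressible surfaces in alternating knot and link complements*, Topology 23 (1984).

[Mo] H. Morton, *Seifert circles and knot polynomials*, Math. Proc. Cambridge Philos. Soc. 99 (1986).

[Na] T. Nakamura, *On the crossing number of 2-bridge knot and the canonical genus of its Whitehead double*, Osaka J. Math. 43 (2006).

[Ru] L. Rudolph, *A congruence between link polynomials*, Math. Proc. Cambridge Philos. Soc. 107 (1990).

[Th] M. Thistlethwaite, *On the Kauffman polynomial of an adequate link*, Invent. Math. 93 (1988).

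[Tr] J. Tripp, *The canonical genus of Whitehead doubles of a family of torus knots*, J. Knot Theory Ramifications 11 (2002).

[Tu] D. Thurston, *From dominoes to hexagons*, Proc. Centre Math. Appl. Austral. Nat. Univ. 46 (2017); arXiv:math/0405482.
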